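\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarksnumbered=true]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\nubar}{\overline{\nu}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Aut}{\operatorname{Aut}}

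\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Crepant resolution for relative Gromov--Witten theory]{A short proof of the crepant resolution theorem for $[\bC^2/\bZ_{n+1}]\times\bP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the crepant resolution correspondence of Zhou and Zong between the relative Gromov--Witten theories of $[\bC^2/\bZ_{n+1}]\times\bP^1$ and $\cA_n\times\bP^1$. The product formula reduces it to a comparison of two classes on the moduli space of curves, to first order in the weight of the symplectic form. Chiodo's formula gives one class, localization gives the other, and the two expressions agree term by term. No Hodge integral or double ramification integral is evaluated. We also restore a degree zero term that is missing from the original statement.
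\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Put $N=n+1$, $\zeta=e^{2\pi\sqrt{-1}/N}$ and $\zeta^{1/2}=e^{\pi\sqrt{-1}/N}$, and let $\bZ_N$ act on $\bC^2$ with weights $(1,-1)$. The quotient singularity has two crepant resolutions, the minimal resolution $\cA_n$ and the stack $[\bC^2/\bZ_N]$. The crepant resolution conjecture \cite{Rua,BG} predicts that their Gromov--Witten theories agree. For the surfaces themselves this was proved in genus zero by Coates--Corti--Iritani--Tseng \cite{CCIT}, for stationary invariants in all genera by J.~Zhou \cite{JZ}, and for ancestor potentials by Hu \cite{Hu}.

The version that enters the GW/DT correspondence concerns the threefolds $\cA_n\times\bP^1$ and $\cX:=[\bC^2/\bZ_N]\times\bP^1$, relative to vertical fibers. Maulik \cite{Mau} computed the basic $3$-point functions of the first, and Z.~Zhou and Zong \cite{ZZ} obtained the correspondence by computing those of the second. They pass to rubber invariants by degeneration and rigidification, expand the double ramification cycle by Pixton's formula \cite{JPPZ}, and insert the Hurwitz--Hodge integrals evaluated in \cite{JZ}. The result is then summed and compared with the formulas of \cite{Mau,BP}. The purpose of this note is to show that neither side has to be evaluated.

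\subsection{Summary of results}

Let $\mubar,\nubar,\rhobar$ be partitions of $m>0$ whose parts are decorated by elements of $\bZ_N$. Let $e_0,\dots,e_n$ be the standard basis of $H^*_\orb([\bC^2/\bZ_N])$, and let $\omega_1,\dots,\omega_n$ be the divisor classes on $\cA_n$ dual to the exceptional curves. Set
\[
\Phi(e_0)=1,\qquad \Phi(e_b)=\frac{\zeta^{b/2}-\zeta^{-b/2}}{N}\sum_{j=1}^n\zeta^{bj}\omega_j,\qquad 1\le b\le n .
\]
Replacing each decoration $b$ by $\Phi(e_b)$ gives cohomology-weighted partitions $\vec\mu,\vec\nu,\vec\rho$. We write $Z'_\GW$ for the equivariant partition function relative to three fibers, and add a superscript $\circ$ for the connected one. The variable $z$ records the genus, $s_1,\dots,s_n$ record the curve class $\beta$ on $\cA_n$, and $x_1,\dots,x_n$ record the non-relative orbifold markings.

\begin{theorem}[GW crepant resolution]\label{main}
Let $\mubar$ and $\nubar$ be arbitrary, and let
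\begin{equation}\label{types}
\rhobar=(1,0)^m,\qquad (2,0)(1,0)^{m-2},\qquad\text{or}\qquad (1,b)(1,0)^{m-1}.
\end{equation}
\begin{enumerate}[1)]
\item The coefficient of each power of $z$ in $Z'_\GW(\cA_n\times\bP^1)_{\vec\mu,\vec\nu,\vec\rho}$ is a rational function of $s_1,\dots,s_n$, regular at $s_1=\dots=s_n=\zeta$. Under the change of variables
\begin{equation}\label{change}
s_j=\zeta\exp\Big(\frac1N\sum_{b=1}^n(\zeta^{b/2}-\zeta^{-b/2})\zeta^{jb}x_b\Big),\qquad 1\le j\le n,
\end{equation}
we have
\[
Z'_\GW(\cA_n\times\bP^1)_{\vec\mu,\vec\nu,\vec\rho}=Z'_\GW(\cX)_{\mubar,\nubar,\rhobar}.
\]
The same holds for the connected series.
\item The $\beta=0$ part of $Z'_\GW(\cA_n\times\bP^1)^\circ_{\vec\mu,\vec\nu,\vec\rho}$ vanishes if $l(\mu)+l(\nu)+l(\rho)>m+2$. It consists of its genus zero term alone if $l(\mu)+l(\nu)+l(\rho)=m+2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{correction}
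Part 1) is Theorem 1.1 of \cite{ZZ}, with one necessary correction. When $l(\mu)+l(\nu)\ge3$ or $\rhobar=(1,b)(1,0)^{m-1}$, the statement in \cite{ZZ} keeps only the terms with $\beta\ne0$ on the left. In that form it is false.

For example, take $n=m=1$, let all three decorations be nontrivial, and consider the coefficient of $z^{-2}$ at $x_1=0$, that is, at $s_1=-1$. It vanishes for $\cX$, because three nontrivial elements of $\bZ_2$ cannot add up to zero. On the resolution $\Phi(e_1)=-\sqrt{-1}\,\omega_1$, and the terms with $\beta\neq0$ add up to $\sqrt{-1}\,(t_1+t_2)s_1/(1-s_1)$, where $t_1,t_2$ are the torus weights. This is nonzero at $s_1=-1$, where it is cancelled by the $\beta=0$ term $\sqrt{-1}\,(t_1+t_2)/2$.

By part 1), the version without $\beta=0$ holds exactly when the omitted terms vanish. By part 2), for connected series it holds up to a single classical term.
\end{remark}

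The proof has three steps. First, by the product formula, the two relative invariants are integrals of the GW classes of the two surfaces over one and the same cycle in $\Mbar_{g,\ell}$. We use nothing about this cycle except its dimension. Second, that dimension shows that it is enough to compare the classes modulo $(t_1+t_2)^2$. Third, to this order both classes are sums over the ways of cutting a curve at one node. The coefficients are values of Bernoulli polynomials on one side and of polylogarithms on the other, and these are finite Fourier transforms of each other.

Each of the two first order expansions has a precedent. The reduction to a single Chern character and the Fourier transform of the Bernoulli polynomials appear in \cite[\S\S2--3]{JZ}. The reduction of the localization sum to chains is due to Maulik \cite[\S2]{Mau}. Those papers use the expansions to evaluate descendent integrals. Our observation is that they already coincide before integration, and that this implies the relative correspondence. The proof quotes only general tools: the product formula, Chiodo's formula, virtual localization, and the foundations of relative GW theory. It assumes no case of the crepant resolution conjecture and no result of \cite{ZZ}.

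Section 2 contains the first two steps. Sections 3 and 4 give the two expansions, and Section 5 compares them and proves Theorem \ref{main}. Section 6 records the consequence for DT theory. The appendix justifies the product formula for $\cX$.

\section{Geometry}

\subsection{The two surfaces}

The orbifold $[\bC^2/\bZ_N]$ is the total space of $L\oplus L^{-1}$ over $B\bZ_N$. The torus $T=(\bC^*)^2$ acts on the summands with weights $t_1,t_2$, and $e_b$ is the unit of the sector where $L$ has age $b/N$. Put
\[
\hbar=t_1+t_2,\qquad t=t_2,\qquad u=Nt,\qquad \Delta=-u^2,\qquad u_i=u-i\hbar=(N-i)t_2-it_1 .
\]
Congruences are taken in the localization of $\bC[t_1,t_2]$ at the prime ideal $(\hbar)$.

The surface $\cA_n$ has fixed points $p_1,\dots,p_N$, and the tangent weights at $p_i$ are $u_{i-1}$ and $-u_i$. The exceptional curve $E_i$ joins $p_i$ to $p_{i+1}$, where it has weights $-u_i$ and $u_i$ respectively.\footnote{The chain is numbered from the other end in \cite{Mau,ZZ}. Reversing it amounts to exchanging the labels $e_b$ and $e_{N-b}$. We use the direction that is compatible with our labelling of the sectors.} For $i<j$ put $\alpha_{ij}=E_i+\dots+E_{j-1}$ and $s_{ij}=s_i\cdots s_{j-1}$.

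Write $v(i)$ for the restriction of an equivariant class $v$ to $p_i$. A divisor class satisfies $v(i+1)-v(i)=(v\cdot E_i)u_i$. We lift $\omega_j$ to the span of the compactly supported classes $[E_i]$. Then $\omega_j(1)$ is a multiple of $t_2$ and $\omega_j(N)$ is a multiple of $t_1$, so
\begin{equation}\label{omega}
\omega_j(i)=-(N-j)t_2\quad(i\le j),\qquad \omega_j(i)=-jt_1\quad(i>j).
\end{equation}
Write $\phi_b=\Phi(e_b)$. For $b\ne0$,
\begin{equation}\label{phi}
\phi_b\cdot\alpha_{ij}=\frac{\zeta^{b(j-1/2)}-\zeta^{b(i-1/2)}}{N},\qquad\quad \phi_b(i)\equiv t\,\zeta^{b(i-1/2)}\pmod\hbar .
\end{equation}
The first formula is a telescoping sum. In the second, both sides have the same successive differences modulo $\hbar$, and both sum to zero over $i$ modulo $\hbar$, since $\sum_i\omega_j(i)=-j(N-j)\hbar$.

\subsection{Relative invariants and the product formula}

We work relative to the fibers over three points of $\bP^1$, using the theory of \cite{AF}. Integrals over noncompact spaces are defined by localization. We order the relative markings, which multiplies both sides of Theorem \ref{main} by the same constant.

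Let $\langle\mubar,\nubar,\rhobar\rangle^{\cX,\circ}_{g,\gamma}$ be the connected genus $g$ invariant of $\cX$ with $p$ non-relative markings of nontrivial monodromies $\gamma=(\gamma_1,\dots,\gamma_p)$. It is the virtual integral of $e_T(-R\pi_*(L\oplus L^{-1}))$ over the space of relative stable maps to $B\bZ_N\times\bP^1$, where $\pi$ always denotes the universal curve. Let $\langle\vec\mu,\vec\nu,\vec\rho\rangle^{\cA_n\times\bP^1,\circ}_{g,\beta,\gamma}$ be the connected invariant of $\cA_n\times\bP^1$ in class $(\beta,m)$, with non-relative insertions $\phi_{\gamma_1},\dots,\phi_{\gamma_p}$. The connected series are
\begin{align*}
Z'_\GW(\cX)^\circ_{\mubar,\nubar,\rhobar}&=\sum_{g,\gamma}z^{2g-2}\frac{x_{\gamma_1}\cdots x_{\gamma_p}}{|\Aut\gamma|}\langle\mubar,\nubar,\rhobar\rangle^{\cX,\circ}_{g,\gamma},\\
Z'_\GW(\cA_n\times\bP^1)^\circ_{\vec\mu,\vec\nu,\vec\rho}&=\sum_{g,\beta}z^{2g-2}s^\beta\langle\vec\mu,\vec\nu,\vec\rho\rangle^{\cA_n\times\bP^1,\circ}_{g,\beta,\emptyset},
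\end{align*}
where $\gamma$ runs over multisets and $s^\beta=\prod_js_j^{\omega_j\cdot\beta}$. The series without $\circ$ allow disconnected domains with no contracted connected component.

\begin{definition}
Let $\ell\ge3$ and $a=(a_1,\dots,a_\ell)\in\{0,\dots,n\}^\ell$. Let $\epsilon:\Mbar_{g,a}(B\bZ_N)\to\Mbar_{g,\ell}$ and $\mathrm{st}:\Mbar_{g,\ell}(\cA_n,\beta)\to\Mbar_{g,\ell}$ be the forgetful maps. The GW classes of the two surfaces are
\[
\Omega_\orb=\epsilon_*\,e_T\big(-R\pi_*(L\oplus L^{-1})\big),\qquad
\Omega_\res=\sum_\beta s^\beta\,\mathrm{st}_*\Big(\prod_{c=1}^\ell\ev_c^*\phi_{a_c}\cap[\Mbar_{g,\ell}(\cA_n,\beta)]^\vir\Big).
\]
We write $\Omega^k$ for the component in $H^{2k}(\Mbar_{g,\ell})$, and $\ell''$ for the number of nonzero entries of $a$.
\end{definition}

Given relative data as above, let $\ell=l(\mu)+l(\nu)+l(\rho)+p$, and let $a$ list the decorations of $\mubar,\nubar,\rhobar$ followed by $\gamma$. Let $\sH$ be the pushforward of $[\Mbar_{g,p}(\bP^1,\mu,\nu,\rho)]^\vir$ to $\Mbar_{g,\ell}$. Its complex dimension is
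\begin{equation}\label{dim}
\dim\sH=2g-2+\ell-m .
\end{equation}

\begin{proposition}[Product formula]\label{product}
We have
\[
\sum_\beta s^\beta\langle\vec\mu,\vec\nu,\vec\rho\rangle^{\cA_n\times\bP^1,\circ}_{g,\beta,\gamma}=\int_\sH\Omega_\res,\qquad\quad
\langle\mubar,\nubar,\rhobar\rangle^{\cX,\circ}_{g,\gamma}=\int_\sH\Omega_\orb .
\]
The first identity also holds for $m=0$, provided $\ell\ge3$.
\end{proposition}

\begin{proof}
Let $V$ be a smooth projective variety and $(Y,D)$ a smooth projective pair. Lee and Qu \cite[\S\S2, 4]{LQ}, extending \cite{Beh}, show that the virtual class for $V\times(Y,D)$ pushes forward to the refined intersection, over $\Mbar_{g,\ell}$, of the virtual classes for $V$ and $(Y,D)$. They prove this in families, and hence equivariantly. For the first identity, take $V$ to be a toric compactification of $\cA_n$ and restrict to the open locus of maps with image in $\cA_n$. The second identity is proved in Appendix \ref{app}.
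\end{proof}

\subsection{Reduction modulo $(t_1+t_2)^2$}

We will only need the components $\Omega^k$ in the range
\[
(\dagger)\qquad\qquad k\ \ge\ 2g-3+\max(\ell'',2).
\]

\begin{lemma}\label{degree}
Assume $(\dagger)$. Then $\Omega^k_\orb$ and the coefficients of $\Omega^k_\res$, multiplied by $t_1t_2$ if $\ell''=0$, are polynomials in $t_1,t_2$ of degree at most $1$. In particular they are determined by their residues modulo $\hbar^2$.
\end{lemma}

\begin{proof}
By Riemann--Roch, both are homogeneous of degree $2g-2+\ell''-k$, so only polynomiality needs proof. The sheaves $R^0\pi_*L^{\pm1}$ vanish except on the component of trivial $\bZ_N$-torsors. That component exists only if $\ell''=0$, and there they contribute the denominator $t_1t_2$.

For $\cA_n$, the moduli space is compact if $\beta\ne0$. If $\beta=0$, we integrate an equivariant class over $\cA_n$, and this class has compact support when $\ell''>0$. Finally, $H_T^*(\cA_n)$ is spanned over $\bC[t_1,t_2]$ by $1$ and the $[E_i]$, and $\int_{\cA_n}1=1/(Nt_1t_2)$.
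\end{proof}

\subsection{Boundary classes}

Let $I\sqcup J=\{1,\dots,\ell\}$ and $g_1+g_2=g$. Let
\[
\iota:\Mbar_{g_1,I\sqcup\{\bullet\}}\times\Mbar_{g_2,J\sqcup\{\bullet'\}}\to\Mbar_{g,\ell}
\]
be the gluing map, and let $\psi,\psi'$ be the cotangent classes at $\bullet,\bullet'$. For $k\ge0$ put
\[
\Psi_k=\frac{(\psi')^k-(-\psi)^k}{\psi'+\psi},\qquad D^k_{g_1,I}=\iota_*\Psi_k .
\]
Then $D^k_{g_2,J}=(-1)^{k+1}D^k_{g_1,I}$. When one of the two factors is unstable, we define $D^k_{g_1,I}$ by this symmetry together with
\[
D^k_{0,\emptyset}=\kappa_k,\qquad D^k_{0,\{c\}}=-\psi_c^k .
\]
In all cases, for an invertible scalar $w$,
\begin{equation}\label{series}
\iota_*\frac1{(-w-\psi)(w-\psi')}=-\sum_{k\ge0}w^{-k-1}D^k_{g_1,I}.
\end{equation}
In the unstable cases the left side is read as in the localization formula. A factor $1/(\pm w-\psi)$ on $\Mbar_{0,1}$ stands for $\pm w$, and then $\iota$ forgets the extra point of the stable factor. On $\Mbar_{0,2}$ it stands for $1$, and then $\iota$ relabels that point.

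We set $D^k_I=\sum_{g_1=0}^gD^k_{g_1,I}$, $a_I=\sum_{c\in I}a_c$, $|a|=\sum_ca_c$ and $\phi_I=\prod_{c\in I}\phi_{a_c}$. Sums over $I$ run over all subsets of $\{1,\dots,\ell\}$, and $J$ is the complement of $I$.

\section{Gromov--Witten classes of $[\bC^2/\bZ_{n+1}]$}

The stack $\Mbar_{g,a}(B\bZ_N)$ is empty unless $N$ divides $|a|$. In that case $\epsilon$ has degree $N^{2g-1}$, and $-R\pi_*L$ and $-R\pi_*L^{-1}$ have ranks
\[
r_1=g-1+|a|/N,\qquad r_2=g-1+\ell''-|a|/N,
\]
so that $\Omega^0_\orb=N^{2g-1}t_1^{r_1}t_2^{r_2}$. Put $C=N^{2g-1}(-t)^{r_1}t^{r_2}$ if $N$ divides $|a|$, and $C=0$ otherwise. The sum $\sum_{i=1}^N\zeta^{|a|(i-1/2)}$ equals $(-1)^{|a|/N}N$ in the first case and $0$ in the second. So \eqref{phi} gives
\begin{equation}\label{leading}
\Omega^0_\orb\equiv C\equiv\Delta^{g-1}\sum_{i=1}^N\prod_{c=1}^\ell\phi_{a_c}(i)\pmod\hbar .
\end{equation}

Define the Bernoulli polynomials by $ye^{xy}/(e^y-1)=\sum_kB_k(x)y^k/k!$. Chiodo's formula \cite[Theorem 1.1.1]{Chi} states that
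\begin{equation}\label{chiodo}
(k+1)!\,\ch_k(R\pi_*L)=B_{k+1}(0)\,\kappa_k-\sum_{c=1}^\ell B_{k+1}\Big(\frac{a_c}N\Big)\psi_c^k+\frac N2\sum_{q=0}^{N-1}B_{k+1}\Big(\frac qN\Big)\,j_{q*}\Psi_k .
\end{equation}
It is written on the stack of $N$-th roots of $\cO(-\sum a_cx_c)$, where the $x_c$ are the markings. This stack has the same rational cohomology as $\Mbar_{g,a}(B\bZ_N)$, and is ramified to order $N$ over the boundary of $\Mbar_{g,\ell}$. The source of $j_q$ parameterizes curves with a chosen node and an ordering of its branches, such that $L$ has age $q/N$ on the second branch. All $\psi$ and $\kappa$ classes are those of the coarse curves. For $N=1$ this is Mumford's formula for $\ch_k(R\pi_*\cO)$.

\begin{lemma}\label{euler}
For $k\ge1$, the component of $e_T(-R\pi_*(L\oplus L^{-1}))$ in $H^{2k}$ is congruent modulo $\hbar^2$ to
\[
\hbar\,(-t)^{r_1}t^{r_2-k-1}\,k!\,\ch_k(R\pi_*L).
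\]
\end{lemma}

\begin{proof}
For $k\geq1$ we have $B_{k+1}(1-x)=(-1)^{k+1}B_{k+1}(x)$ and $B_{k+1}(0)=B_{k+1}(1)$. So \eqref{chiodo} gives $\ch_k(R\pi_*L^{-1})=(-1)^{k+1}\ch_k(R\pi_*L)$. By the splitting principle, the Euler class equals
\[
t_1^{r_1}t_2^{r_2}\exp\Big(\sum_{k\ge1}(k-1)!\,\big((-t_1)^{-k}-t_2^{-k}\big)\ch_k(R\pi_*L)\Big).
\]
Now use $(-t_1)^{-k}-t_2^{-k}=(t-\hbar)^{-k}-t^{-k}\equiv k\hbar\,t^{-k-1}\pmod{\hbar^2}$.
\end{proof}

For $k\ge0$, the series $\Li_{-k}(q)=\sum_{d\ge1}d^kq^d$ is a rational function whose only pole is at $q=1$. For $k\ge1$ it satisfies $\Li_{-k}(q^{-1})=(-1)^{k+1}\Li_{-k}(q)$.

\begin{proposition}\label{orb}
For $k\ge1$,
\[
\Omega^k_\orb\equiv\frac{\hbar\,C}{u^{k+1}}\Big(k!\,\ch_k(R\pi_*\cO)-\frac12\sum_{h=1}^{n}\Li_{-k}(\zeta^h)\sum_I\zeta^{-ha_I}D^k_I\Big)\pmod{\hbar^2}.
\]
\end{proposition}

\begin{proof}
We may assume that $N$ divides $|a|$. Define a function on $\bZ_N$ by $\sfb(q)=B_{k+1}(q/N)/(k+1)$ for $0\le q<N$, and let $\bar\sfb$ be its mean value.

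Push \eqref{chiodo} forward to $\Mbar_{g,\ell}$. At a separating node with the markings $I$ on the first side, $q$ equals $a_I$ modulo $N$. At a nonseparating node, each value of $q$ accounts for the same share of the degree. Hence
\begin{equation}\label{pushed}
\epsilon_*\,k!\,\ch_k(R\pi_*L)=\frac{N^{2g-1}}2\Big(\sum_I\sfb(a_I)D^k_I+\bar\sfb\;\xi_*\Psi_k\Big),
\end{equation}
where $\xi:\Mbar_{g-1,\ell+2}\to\Mbar_{g,\ell}$ is the gluing map. The $\kappa$ and $\psi$ terms of \eqref{chiodo} are the unstable terms of the sum over $I$, in which each of them occurs twice.

Next take the coefficient of $y^k/k!$ in
\[
\sum_{q=0}^{N-1}\zeta^{hq}\frac{e^{qy}}{e^{Ny}-1}=\frac1{\zeta^he^y-1}.
\]
We find that $N^k\sum_q\zeta^{hq}\sfb(q)$ equals $B_{k+1}(0)/(k+1)$ for $h=0$, and $-\Li_{-k}(\zeta^h)$ for $1\le h\le n$. By Fourier inversion,
\[
\bar\sfb=N^{-k-1}\frac{B_{k+1}(0)}{k+1},\qquad \sfb(q)=\bar\sfb-N^{-k-1}\sum_{h=1}^n\zeta^{-hq}\Li_{-k}(\zeta^h).
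\]
Substitute this into \eqref{pushed}. By the case $N=1$ of \eqref{pushed}, the terms containing $\bar\sfb$ add up to $N^{2g-1}N^{-k-1}\,k!\,\ch_k(R\pi_*\cO)$. The result follows from Lemma \ref{euler} and $u=Nt$.
\end{proof}

\section{Gromov--Witten classes of $\cA_n$}

\begin{proposition}\label{res}
Modulo $\hbar^2$,
\begin{align}
\Omega^k_{\res,\,\beta=0}&\equiv\frac{\hbar\,C}{u^{k+1}}\;k!\,\ch_k(R\pi_*\cO),&&k\ge1,\label{res0}\\
\Omega^k_{\res,\,\beta\ne0}&\equiv-\frac{\hbar\,\Delta^{g-1}}{u^{k+1}}\sum_{i<j}\Li_{-k}(s_{ij})\sum_I\phi_I(i)\,\phi_J(j)\,D^k_I,&&k\ge0.\label{res1}
\end{align}
\end{proposition}

\begin{proof}
We apply virtual localization \cite{GP}. For $\beta=0$, the point $p_i$ contributes $\prod_c\phi_{a_c}(i)$ times $e_T(-R\pi_*\cO\otimes T_{p_i})$. Apply Lemma \ref{euler} for the trivial group, with $-u_i,u_{i-1}$ in place of $t_1,t_2$. The component of this Euler class in $H^{2k}$ is then congruent to $\hbar\,\Delta^{g-1}u^{-k-1}k!\,\ch_k(R\pi_*\cO)$. Summing over $i$ with \eqref{leading} gives \eqref{res0}.

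For $\beta\ne0$ we count powers of $\hbar$ in each localization graph, as in \cite[\S2]{Mau}.

\begin{enumerate}[a)]
\item An edge of degree $d$ over $E_i$, whose normal bundle is $\cO(-2)$, contributes
\[
\frac1d\cdot\frac{\prod_{|r|<d}(\hbar+ru_i/d)}{\prod_{0<|r|\le d}(ru_i/d)}=\frac{\hbar}{d\Delta}\big(1+O(\hbar)\big).
\]

\item A stable vertex of genus $g_v$ over $p_i$ contributes its insertions times
\[
e_T(-R\pi_*\cO\otimes T_{p_i})\prod_F\frac{e_T(T_{p_i})}{w_F-\psi_F}\equiv\Delta^{g_v-1}\prod_F\frac{\Delta}{w_F-\psi_F}\pmod\hbar,
\]
again by Lemma \ref{euler}. Here $F$ runs over the flags at the vertex, and $w_F$ is $u_{i-1}/d$ or $-u_i/d$ for an edge of degree $d$ over $E_{i-1}$ or $E_i$ respectively. This has no pole at $\hbar=0$. Unstable vertices with one edge obey the same formula, with the conventions of \eqref{series}.

\item An unmarked genus zero vertex with two edges contributes $e_T(T_{p_i})/(w_F+w_{F'})$. This has a pole at $\hbar=0$ only if the two edges have the same degree $d$ and lie over $E_{i-1}$ and $E_i$. Call such a vertex \emph{special}. In that case $w_F+w_{F'}=\hbar/d$, and the contribution is $(d\Delta/\hbar)(1+O(\hbar))$.
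\end{enumerate}

Thus, to leading order, a special vertex cancels one edge. Cut the graph at all vertices that are not special. It falls into chains, each running monotonically along the exceptional curves, and each chain contributes one factor of $\hbar$. So modulo $\hbar^2$ only graphs consisting of a single chain survive.

Such a graph has no automorphisms. It has class $d\alpha_{ij}$ for some $i<j$, and its end vertices lie over $p_i$ and $p_j$ and carry data $(g_1,I)$ and $(g_2,J)$. Its contribution is congruent to
\[
s_{ij}^d\,\frac{\hbar}{d\Delta}\,\Delta^{g}\,\phi_I(i)\,\phi_J(j)\;\iota_*\frac1{(-u/d-\psi)(u/d-\psi')}.
\]
Apply \eqref{series} with $w=u/d$, and sum over $d,i,j,g_1,I$.
\end{proof}

\section{Crepant Resolution Conjecture}

\subsection{Crepant resolution for GW classes}

We write $s=\zeta$ for the point $s_1=\dots=s_n=\zeta$.

\begin{theorem}\label{classes}
Assume $(\dagger)$. Then $\Omega^k_\res$ is a rational function of $s$, regular at $s=\zeta$, and
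\[
\Omega^k_\res\big|_{s=\zeta}=\Omega^k_\orb .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{degree}, linear relations among the coefficients of $\Omega^k_\res$ and $\Omega^k_\orb$ can be checked modulo $\hbar^2$. So \eqref{res1} shows that $\Omega^k_\res$ is a linear combination of $1$ and the functions $\Li_{-k}(s_{ij})$. These are regular at $s=\zeta$, where $s_{ij}=\zeta^{j-i}\ne1$.

\medskip
\emph{Case $k\ge1$.} At $s=\zeta$, the summand of \eqref{res1} is unchanged by $(i,j,I)\mapsto(j,i,J)$, because $\Li_{-k}(\zeta^{j-i})$ and $D^k_I$ are both multiplied by $(-1)^{k+1}$. We may therefore replace $\sum_{i<j}$ by $\frac12\sum_{i\ne j}$. Let $h\in\{1,\dots,n\}$ be the residue of $j-i$ modulo $N$. By \eqref{phi},
\[
\phi_I(i)\,\phi_J(j)\equiv\zeta^{-ha_I}\prod_c\phi_{a_c}(j)\pmod\hbar .
\]
Summing over $j$ with \eqref{leading}, we obtain
\[
\Omega^k_{\res,\,\beta\ne0}\big|_{s=\zeta}\equiv-\frac{\hbar\,C}{2u^{k+1}}\sum_{h=1}^n\Li_{-k}(\zeta^h)\sum_I\zeta^{-ha_I}D^k_I\pmod{\hbar^2}.
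\]
Adding \eqref{res0} gives exactly the expression in Proposition \ref{orb}.

\medskip
\emph{Case $k=0$.} Here $(\dagger)$ forces $g=0$ and $\ell''\le3$. Insertions of the unit do not change $\Omega^0$, so we may take $\ell=3$. The claim is then a known identity of genus zero $3$-point functions \cite{CCIT}, which we check directly.

Both sides are congruent to $C$ modulo $\hbar$, by localization, \eqref{leading} and \eqref{res1}. This suffices if $\ell''\le2$, since the polynomials of Lemma \ref{degree} are then constant. If $\ell''=3$, both sides are linear forms, and it remains to compare them at $t_1=t_2=1$. There $\Omega^0_\orb$ is $1/N$ if $N$ divides $|a|$, and $0$ otherwise.

For $j_1\le j_2\le j_3$ we have
\[
\int_{\cA_n}\omega_{j_1}\omega_{j_2}\omega_{j_3}=\frac{j_1(N-j_3)}N\big(j_2t_1+(N-j_2)t_2\big).
\]
Indeed, the left side is a linear form. By \eqref{omega} its value at $t_2=0$ is $\sum_{i=j_3+1}^N j_1j_2j_3\,t_1/(i(i-1))$, and reversing the chain gives its value at $t_1=0$. At $t_1=t_2=1$ the integral is $j_1(N-j_3)=\sum_{i<j}\prod_c(\omega_{j_c}\cdot\alpha_{ij})$, as in \cite{BGh}.

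On $\Mbar_{0,3}$ we have $D^0_I=(-1)^{|I|}$, so \eqref{res1} and Lemma \ref{degree} give
\[
\Omega^0_{\res,\,\beta\ne0}=\hbar\sum_{i<j}\frac{s_{ij}}{1-s_{ij}}\prod_{c}(\phi_{a_c}\cdot\alpha_{ij}).
\]
Add the two parts, and put $t_1=t_2=1$ and $s=\zeta$. Using \eqref{phi} and symmetrizing in $i,j$ as before, we get
\[
\Omega^0_\res=\sum_{i<j}\frac{1+\zeta^{j-i}}{1-\zeta^{j-i}}\prod_c(\phi_{a_c}\cdot\alpha_{ij})=\frac1{2N^3}\Big(\sum_{i=1}^N\zeta^{|a|(i-1/2)}\Big)\Big(\sum_{q^N=1}P(q)\Big),
\]
where $P(q)=\frac{1+q}{1-q}\prod_{c=1}^3(q^{a_c}-1)$ is a polynomial vanishing at $q=1$.

The first bracket vanishes unless $|a|$ is $N$ or $2N$. If $|a|=N$, then $P$ has degree $N$, and its constant and leading coefficients are both $-1$. The brackets are then $-N$ and $-2N$, and the result is $1/N$. The substitution $a_c\mapsto N-a_c$, $q\mapsto q^{-1}$ changes the sign of both brackets, which settles the case $|a|=2N$.
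\end{proof}

\subsection{Crepant resolution for $3$-point functions}

\begin{proof}[Proof of Theorem \ref{main}]
1) We begin with the connected series. Fix $g$ and $\gamma$, and let $k=\dim\sH$. Each partition in \eqref{types} has at least $m-1$ parts with trivial decoration, and $\mu$ and $\nu$ are nonempty. Hence $\max(\ell'',2)\le\ell-(m-1)$, which by \eqref{dim} is the condition $(\dagger)$. By Proposition \ref{product} and Theorem \ref{classes}, the series
\[
F_\gamma(s)=\sum_\beta s^\beta\langle\vec\mu,\vec\nu,\vec\rho\rangle^{\cA_n\times\bP^1,\circ}_{g,\beta,\gamma}
\]
is rational and regular at $s=\zeta$, where its value is $\langle\mubar,\nubar,\rhobar\rangle^{\cX,\circ}_{g,\gamma}$.

Under \eqref{change}, the derivative $\partial/\partial x_b$ becomes $\sum_j(\phi_b\cdot E_j)\,s_j\,\partial/\partial s_j$, which multiplies $s^\beta$ by $\phi_b\cdot\beta$. So the divisor equation gives $\partial_{x_{\gamma_1}}\cdots\partial_{x_{\gamma_p}}F_\emptyset=F_\gamma$. The connected identity is now Taylor's formula for $F_\emptyset$ at $x=0$.

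The disconnected series is a sum of products of connected ones, taken over the ways of distributing the relative markings among the components. On a component of positive degree over $\bP^1$, the third partition is again of the form \eqref{types}, so the connected identity applies to it.

The only other components are those of class $(\beta,0)$ in $\cA_n\times\bP^1$, with $\beta\ne0$, and they contribute zero. Indeed, their moduli spaces are compact of virtual dimension $0$, so their invariants are constants. After three insertions of a divisor $\phi_b$ with $\phi_b\cdot\beta\ne0$, Proposition \ref{product} and \eqref{res1} show that these constants are divisible by $\hbar$.

\medskip
2) Take $\gamma=\emptyset$, so that $k=2g+l(\mu)+l(\nu)+l(\rho)-(m+2)$. By localization, $\Omega^k_{\res,\,\beta=0}$ is a linear combination of products $\lambda_i\lambda_{k-i}$ of Hodge classes. These vanish for $k>2g$. For $k=2g$ the only product is $\lambda_g^2$, which vanishes unless $g=0$.
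\end{proof}

\section{GW/DT correspondence}

The passage to Donaldson--Thomas theory is the same as in \cite{ZZ}. Let $Z'_\DT$ denote the reduced relative DT partition function, with box counting variable $Q$. For $\rhobar$ as in \eqref{types} and $Q=-e^{\sqrt{-1}z}$, Maulik and Oblomkov \cite[Theorem 1.1]{MO} prove that
\[
(-\sqrt{-1}z)^{l(\mu)+l(\nu)+l(\rho)-m}\,Z'_\GW(\cA_n\times\bP^1)_{\vec\mu,\vec\nu,\vec\rho}=(-Q)^{-m}Z'_\DT(\cA_n\times\bP^1)_{\vec\mu,\vec\nu,\vec\rho}.
\]
Together with Theorem \ref{main}, this gives the following.

\begin{corollary}
For $\rhobar$ as in \eqref{types}, under $Q=-e^{\sqrt{-1}z}$ and \eqref{change},
\[
(-\sqrt{-1}z)^{l(\mu)+l(\nu)+l(\rho)-m}\,Z'_\GW(\cX)_{\mubar,\nubar,\rhobar}=(-Q)^{-m}Z'_\DT(\cA_n\times\bP^1)_{\vec\mu,\vec\nu,\vec\rho}.
\]
\end{corollary}

The GW/DT correspondence for $\cX$ is therefore equivalent to the DT crepant resolution identity $Q^{-m}Z'_\DT(\cA_n\times\bP^1)=Z'_\DT(\cX)$, where $Q=q_0\cdots q_n$ and $s_j=q_j$. That identity is \cite[Theorem 1.2]{Zh} for the anti-diagonal torus, and a $T$-equivariant variant of it is used in \cite{ZZ}. We do not reprove it here.

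\appendix

\section{The product formula for the orbifold}\label{app}

We prove the second identity of Proposition \ref{product} by the method of \cite{Beh,LQ}. For absolute orbifold invariants the formula is due to \cite{AJT}.

Let $D\subset\bP^1$ be the sum of the three relative points. Let $M$ and $M'$ be the stacks of transversal stable maps to twisted expansions of $(\bP^1,D)$ and of $B\bZ_N\times(\bP^1,D)$, with the given discrete data \cite{AF}. We take all twisting indices equal to one sufficiently divisible integer. Let $\fB$ and $\fB'$ be the corresponding stacks of prestable maps, with $(\bP^1,D)$ replaced by the universal pair $([\mathbb A^1/\mathbb G_m],B\mathbb G_m)$. We use the following standard description of the virtual classes \cite{ACW,AMW}.
\begin{enumerate}[a)]
\item In $\fB$ and in $\fB'$, the locus where the curve is smooth and the target is unexpanded is open and dense.
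\item The virtual classes of $M$ and $M'$ are defined by the relative obstruction theories dual to $R\pi_*f^*T_{\bP^1}(-\log D)$, over $\fB$ and $\fB'$ respectively. Here $f$ is the universal map to $\bP^1$.
\end{enumerate}
The factor $B\bZ_N$ does not affect these deformation-theoretic statements, since a $\bZ_N$-torsor extends uniquely over any infinitesimal deformation of the curve.

An object of $\fB'$ is an object of $\fB$, with domain $\mathcal C$, together with a twisted stable map to $\mathcal C\times B\bZ_N$ inducing the identity of the coarse pointed curve. So $\fB'\to\fB$ is proper and of Deligne--Mumford type \cite{AV}. Stability depends only on the coarse map, so $M'=M\times_\fB\fB'$. The obstruction theories in b) are compatible, because the cohomology of a bundle pulled back from $\bP^1$ can be computed on the coarse curve.

Put
\[
\fP=\fB\times_{\Mbar_{g,\ell}}\Mbar_{g,a}(B\bZ_N),\qquad M''=M\times_\fB\fP .
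\]
The map $\epsilon$ is flat, being a quasi-finite map between smooth stacks of the same dimension. Hence the locus in a) is dense in $\fP$ as well, and the virtual class of $M''$ over $\fP$ is the flat pullback of $[M]^\vir$.

Stabilization defines a proper map $\fB'\to\fP$ of Deligne--Mumford type. Over the locus in a) it is an isomorphism, since there both stacks parameterize smooth pointed curves with a $\bZ_N$-cover of monodromy $a$. Thus $\fB'\to\fP$ is proper and birational, and $M'\to M''$ is its base change. Costello's pushforward theorem, in the form of \cite[Theorem 1.1]{HW}, says that such a base change, with compatible relative obstruction theories, sends $[M']^\vir$ to $[M'']^\vir$.

It follows that the pushforward of $[M']^\vir$ to $\Mbar_{g,a}(B\bZ_N)$ is $\epsilon^*\sH$. The complex $R\pi_*(L\oplus L^{-1})$ is unchanged by stabilization. The projection formula therefore gives
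\[
\langle\mubar,\nubar,\rhobar\rangle^{\cX,\circ}_{g,\gamma}=\int_{\epsilon^*\sH}e_T\big(-R\pi_*(L\oplus L^{-1})\big)=\int_\sH\Omega_\orb ,
\]
as required. \qed

\end{document}
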